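\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\udd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\Dom}{\mathcal{D}}

\title{A short proof of existence and uniqueness for the stochastic Cauchy problem with cylindrical L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Riedle proved that the equation $\udd Y=AY\ud t+B\ud L$, with an arbitrary cylindrical L\'evy process $L$ on a Hilbert space, has a weak solution exactly when $s\mapsto e^{sA}B$ is stochastically integrable, and that the solution is then given by the stochastic convolution. We give a short, self-contained proof. The underlying stochastic Fubini theorem is derived, for all square-integrable kernels, from the law of large numbers. Uniqueness is derived, in a larger class of processes, from the resolvent estimate for $A$. Neither tightness nor L\'evy measures enter the argument.
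\end{abstract}

\section{Introduction}

Cylindrical L\'evy processes, in the general form due to Applebaum and Riedle \cite{AR}, model noise which may have jumps and heavy tails and which is too rough to take values in the underlying space. The basic equation perturbed by such a noise is the stochastic Cauchy problem
\begin{equation}\label{SCP}
\udd Y(t)=AY(t)\ud t+B\ud L(t),\quad t\in[0,T],\qquad Y(0)=y_0 .
\end{equation}
Throughout, $U$ and $V$ are real separable Hilbert spaces, $L$ is a cylindrical L\'evy process in $U$, the operator $B\colon U\to V$ is bounded, $A$ generates a strongly continuous semigroup $(e^{tA})_{t\ge0}$ on $V$, and $y_0\in V$.

The case of a genuine L\'evy process goes back to Chojnowska-Michalik \cite{CM}. Particular cylindrical noises were treated by Priola and Zabczyk \cite{PZ} and by Brze\'zniak and Zabczyk \cite{BZ}, among others. Using the integral of Riedle \cite{OU}, Kumar and Riedle \cite[Theorems 4.3 and 4.7]{KR} settled the general case: \emph{a weak solution of \eqref{SCP} exists if and only if $s\mapsto e^{sA}B$ is stochastically integrable on $[0,T]$, and every weak solution satisfies}
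\begin{equation}\label{mild}
Y(t)=e^{tA}y_0+\int_0^t e^{(t-s)A}B\ud L(s)\qquad\text{a.s.\ for each }t\in[0,T].
\end{equation}
This theorem is the starting point for the study of invariant measures in \cite{KR2}. The recent work of Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} goes in a different direction, constructing mild solutions of equations with Lipschitz coefficients.

The proof in \cite{KR} has three substantial parts. The first is a stochastic Fubini theorem. Following an idea of van Neerven and Veraar \cite{NV}, it is obtained from an $L^2$-valued stochastic integral, and it relies on the description of integrable functions in \cite{OU} and on tightness results of Jakubowski and Riedle \cite{JR}. The second is the progressive measurability of the solution, which is deduced from stochastic continuity in $V$ and requires a compactness criterion for infinitely divisible laws. The third is uniqueness, which is based on integration by parts and an approximation of time-dependent test functions.

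We replace each of the three parts. The scalar integral $f\mapsto\int_0^Tf\ud L$ is a cylindrical random variable in the Hilbert space $L^2([0,T];U)$, and this alone implies the Fubini theorem: after sampling the parameter at independent random points, the interchange of integrals reduces to linearity. Progressive measurability is arranged one coordinate at a time. For uniqueness, we test the equation with the vectors $(n-A^*)^{-1}v$ and solve a scalar differential equation. Two hypotheses of \cite{KR} disappear along the way. The kernel in the Fubini theorem need not be regulated, and uniqueness does not require weak Bochner regularity.

The tools are classical. Random sampling is used to prove Fubini theorems for stable integrals by Samorodnitsky and Taqqu \cite[Chapter 11]{ST} and for symmetric L\'evy white noise by Dalang and Humeau \cite[Theorem 4.3]{DH}. We combine it with the Gaussian averaging behind the Minlos--Sazonov theorem, see \cite[Chapter VI]{VTC}, so that the same sample also proves integrability of the paths. The resolvent argument adapts Lyubich's uniqueness theorem for the deterministic Cauchy problem; see \cite{Ly} and \cite[Section 4.1]{Pazy}. No result of \cite{KR}, \cite{OU} or \cite{JR} is used in the proofs.

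Section \ref{se.prelim} constructs the integral. Section \ref{se.Fubini} contains the Fubini theorem, and Section \ref{se.Cauchy} proves the two halves of the main result, Theorems \ref{th.existence} and \ref{th.converse}. Section \ref{se.properties}, which is not needed for them, recovers two properties of the solution found in \cite{KR}.

\section{Preliminaries}\label{se.prelim}

We fix an orthonormal basis $(h_k)$ of $V$ and a probability space $(\Omega,\mathcal F,P)$ with a filtration $(\mathcal F_t)$ containing the null sets. The space $L^0$ of real random variables carries the topology of convergence in probability.

A \emph{cylindrical random variable} in a Hilbert space $K$ is a continuous linear map $Z\colon K\to L^0$. Its characteristic function $\phi_Z(x)=E[e^{iZx}]$ is continuous and, by linearity, determines the law of every sequence $(Zx_k)$. If $K=V$, we say that $Z$ is \emph{induced} by a $V$-valued random variable $\zeta$ if $Zv=\scapro{\zeta}{v}$ a.s.\ for each $v\in V$. Such a $\zeta$ exists if and only if
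\begin{equation}\label{induced}
\sum_{k=1}^\infty (Zh_k)^2<\infty\qquad\text{a.s.},
\end{equation}
and then $\zeta=\sum_k(Zh_k)h_k$, because continuous linear maps that agree on a basis are equal. In particular, whether $Z$ is induced depends only on $\phi_Z$.

A \emph{cylindrical L\'evy process} is a family $(L(t):t\ge0)$ of cylindrical random variables in $U$ such that $(L(\cdot)u_1,\dots,L(\cdot)u_n)$ is an adapted L\'evy process for any $u_1,\dots,u_n\in U$. Thus $\phi_{L(t)}=e^{t\Psi}$, where $\beta\mapsto\Psi(\beta u)$ is the characteristic exponent of $L(\cdot)u$. The function $\Psi$ is continuous on $U$. Indeed, if $u_n\to u$, then the characteristic functions of $L(1)u_n$ converge locally uniformly to that of $L(1)u$, and hence so do their continuous logarithms \cite[Lemma 7.7]{Sato}.

Put $H:=L^2([0,T];U)$.

\begin{lemma}\label{le.integral}
There is a unique cylindrical random variable $I$ in $H$ such that $I(\1_{(s,t]}u)=L(t)u-L(s)u$ for $0\le s\le t\le T$ and $u\in U$. It satisfies
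\begin{equation}\label{cf}
E\big[e^{iI(f)}\big]=\exp\left(\int_0^T\Psi(f(r))\ud r\right)\qquad\text{for all }f\in H,
\end{equation}
and $I(f)$ is $\mathcal F_t$-measurable if $f$ vanishes outside $[0,t]$.
\end{lemma}

\begin{proof}
If $|z|=1$, then $1-z^2=2(1-z)-(1-z)^2$ and $|1-z|^2=2\operatorname{Re}(1-z)$. Taking $z=e^{iL(t)u}$ and expectations gives $|1-e^{t\Psi(2u)}|\le4|1-e^{t\Psi(u)}|$. Dividing by $t\downarrow0$, we obtain the familiar bound $|\Psi(2u)|\le4|\Psi(u)|$. As $\Psi$ is bounded near $0$, iteration yields $|\Psi(u)|\le c(1+\|u\|^2)$ for some $c$. So if $f_n\to f$ in $H$, then $\Psi(f_n)$ is uniformly integrable and converges to $\Psi(f)$ in measure. Hence the right side of \eqref{cf} is continuous on $H$.

Define $I$ on step functions by linearity. For these, \eqref{cf} holds by independence of the increments. If step functions $f_n$ tend to $0$ in $H$, then $E[e^{i\beta I(f_n)}]\to1$ for all real $\beta$, and so $I(f_n)\to0$ in $L^0$. Since step functions are dense and $L^0$ is complete, $I$ has a unique continuous linear extension to $H$. Both asserted properties pass to the limit.
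\end{proof}

We write $\int_0^tf\ud L$ for $I(\1_{[0,t]}f)$. For \emph{regulated} $f$, that is, for uniform limits of step functions, this is the integral used in \cite{OU,KR}.

Let $F\colon[0,T]\to\mathcal L(U,V)$ be such that $F^*(\cdot)v$ is regulated for each $v\in V$. By the uniform boundedness principle $F$ is bounded, so each Borel set $C\subseteq[0,T]$ gives a cylindrical random variable
\[
Z_C\colon V\to L^0,\qquad Z_Cv:=I\big(\1_CF^*(\cdot)v\big).
\]
As in \cite{KR}, the function $F$ is called \emph{stochastically integrable} if every $Z_C$ is induced, and the inducing random variable is denoted by $\int_CF\ud L$. It is enough to check one set. This is a variant of the classical fact that the factors of a tight family of convolutions are tight up to translation.

\begin{lemma}\label{le.oneset}
If $Z_{[0,T]}$ is induced, then $F$ is stochastically integrable.
\end{lemma}

\begin{proof}
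Let $C'$ be the complement of a Borel set $C$ in $[0,T]$. By \eqref{cf}, the sequences $(Z_Ch_k)$ and $(Z_{C'}h_k)$ are independent, and by \eqref{induced} their sum lies in $\ell^2$ a.s. Fubini's theorem therefore provides a deterministic sequence $(b_k)$ with $(Z_Ch_k+b_k)\in\ell^2$ a.s. For $(\alpha_k)\in\ell^2$, the series $\sum\alpha_k(Z_Ch_k+b_k)$ converges a.s., and $\sum\alpha_kZ_Ch_k$ converges in probability by continuity of $Z_C$. Thus $\sum\alpha_kb_k$ converges for all $(\alpha_k)\in\ell^2$, and uniform boundedness gives $(b_k)\in\ell^2$. Hence $Z_C$ satisfies \eqref{induced}.
\end{proof}

\section{Stochastic Fubini Theorem}\label{se.Fubini}

Let $(S,\mathcal S,\eta)$ be a finite measure space. A process indexed by $S$ is called \emph{measurable} if it is $\mathcal S\otimes\mathcal F$-measurable. Two measurable modifications of one process agree $\eta\otimes P$-almost everywhere, so it does not matter which of them is integrated.

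\begin{thm}\label{th.Fubini}
Let $g\colon S\times[0,T]\to U$ be jointly measurable and satisfy
\begin{equation}\label{square}
\int_S\int_0^T\|g(s,t)\|^2\ud t\,\eta(\udd s)<\infty .
\end{equation}
Then the process $s\mapsto\int_0^Tg(s,t)\ud L(t)$ has a measurable modification $\xi$. Almost surely, $\int_S\xi^2\ud\eta<\infty$ and
\[
\int_S\xi(s)\,\eta(\udd s)=\int_0^T\int_Sg(s,t)\,\eta(\udd s)\ud L(t).
\]
\end{thm}

Here $g(s,\cdot)$ is replaced by $0$ on the null set of those $s$ for which it is not in $H$. The proof needs one estimate, which is a form of the Minlos--Sazonov inequality.

\begin{lemma}\label{le.Gauss}
Let $Z$ be a cylindrical random variable in a Hilbert space $K$. For each $\epsilon>0$ there is $c>0$ such that every finite or square-summable sequence $(x_k)$ in $K$ satisfies
\[
P\Big(\sum_k(Zx_k)^2>c\sum_k\|x_k\|^2\Big)\le\epsilon .
\]
In particular, $\sum_k\|x_k\|^2<\infty$ implies $\sum_k(Zx_k)^2<\infty$ a.s.
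\end{lemma}

\begin{proof}
Choose $\delta>0$ with $|1-\phi_Z(x)|\le\epsilon/4$ for $\|x\|\le\delta$. Then $|1-\phi_Z(x)|\le\epsilon/4+2\|x\|^2/\delta^2$ for all $x$. By monotone convergence and scaling, we may assume that the sequence is finite and that $\sum\|x_k\|^2=\epsilon\delta^2/8$. If $\gamma_k$ are independent standard normal variables on another probability space, with expectation $E'$, then
\[
E\Big[1-\exp\Big(-\frac12\sum_k(Zx_k)^2\Big)\Big]
=E'\Big[1-\phi_Z\Big(\sum_k\gamma_kx_k\Big)\Big]
\le\frac\epsilon4+\frac2{\delta^2}\sum_k\|x_k\|^2=\frac\epsilon2 .
\]
The integrand on the left exceeds $1/2$ when $\sum(Zx_k)^2>2$. So this event has probability at most $\epsilon$, and we can take $c=16/(\epsilon\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.Fubini}]
We may assume $\eta(S)=1$. The map $G(s):=g(s,\cdot)$ is weakly measurable, and so belongs to $L^2_\eta(S;H)$. Its Bochner integral is the function $t\mapsto\int_Sg(s,t)\,\eta(\udd s)$, as one sees by testing with elements of $H$.

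Choose countably valued measurable maps $G_n\colon S\to H$ uniformly so close to $G$ that $P(|I(G_n(s)-G(s))|>2^{-n})\le2^{-n}$ for all $s$. Each $I(G_n(\cdot))$ is a measurable process, and $I(G_n(s))\to I(G(s))$ a.s.\ for every $s$ by the Borel--Cantelli lemma. Let $\xi$ be the limit where it exists, and $0$ elsewhere.

Now draw $s_1,s_2,\dots$ independently from $\eta$. By the strong law of large numbers, which holds for integrable variables in any separable Banach space \cite[Corollary 7.10]{LT}, almost every sample satisfies
\begin{equation}\label{lln1}
\frac1n\sum_{k=1}^nG(s_k)\to\int_SG\ud\eta,\qquad
\frac1n\sum_{k=1}^n\|G(s_k)\|^2\to\int_S\|G\|^2\ud\eta .
\end{equation}
Likewise, for each fixed $\omega\in\Omega$, almost every sample satisfies
\begin{equation}\label{lln2}
\begin{split}
&\frac1n\sum_{k=1}^n\xi(s_k)^2\to\int_S\xi^2\ud\eta\in[0,\infty],\\
&\frac1n\sum_{k=1}^n\xi(s_k)\to\int_S\xi\ud\eta\qquad\text{if }\int_S\xi^2\ud\eta<\infty .
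\end{split}
\end{equation}
By Fubini's theorem on $S^{\mathbb N}\times\Omega$, we can fix one deterministic sequence $(s_k)$ for which \eqref{lln1} holds and \eqref{lln2} holds $P$-a.s.

Apply Lemma \ref{le.Gauss} to $I$ and the vectors $G(s_1),\dots,G(s_n)$, divide both sums by $n$, and let $n\to\infty$. Since $c$ does not depend on $n$, Fatou's lemma gives
\[
P\Big(\int_S\xi^2\ud\eta>c\int_S\|G\|^2\ud\eta\Big)\le\epsilon .
\]
As $\epsilon$ is arbitrary, $\int_S\xi^2\ud\eta<\infty$ a.s. Linearity and continuity of $I$ now yield, with limits in probability,
\[
\int_S\xi\ud\eta=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\xi(s_k)
=\lim_{n\to\infty}I\Big(\frac1n\sum_{k=1}^nG(s_k)\Big)
=I\Big(\int_SG\ud\eta\Big).\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{th.Fubini} contains \cite[Theorem 3.1]{KR}. There $t\mapsto g(\cdot,t)$ is assumed to be regulated in $L^2_\eta(S;U)$. It is then bounded, which gives \eqref{square}, and its image $t\mapsto\int_Sg(s,t)\,\eta(\udd s)$ under a bounded operator is regulated. Moreover, $\xi$ defines a random variable in $L^2_\eta(S)$. Indeed, it is weakly measurable by Fubini's theorem, and it is separably valued because a jointly measurable function involves only countably many sets from $\mathcal S$.
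\end{remark}

\section{Cauchy Problem}\label{se.Cauchy}

We use the notion of solution from \cite{KR}. The exceptional null sets in it may depend on $g$, $v$ and $t$.

\begin{defn}\label{de.weak}
A $V$-valued process $(Y(t):t\in[0,T])$ is a \emph{weak solution} of \eqref{SCP} if it has the following properties.
\begin{enumerate}[(W1)]
\item $Y$ is progressively measurable.
\item $Y$ is \emph{weakly Bochner regular}: for each $g\in C([0,T];V)$ the function $\scapro{Y(\cdot)}{g(\cdot)}$ is a.s.\ integrable, and $\int_0^T\scapro{Y(s)}{g_n(s)}\ud s\to0$ in probability whenever $g_n\to0$ in $C([0,T];V)$.
\item For each $v\in\Dom(A^*)$ the function $\scapro{Y(\cdot)}{A^*v}$ is a.s.\ integrable, and for each $t\in[0,T]$, almost surely,
\[
\scapro{Y(t)}{v}=\scapro{y_0}{v}+\int_0^t\scapro{Y(s)}{A^*v}\ud s+L(t)(B^*v).
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{th.existence}
Suppose that $s\mapsto e^{sA}B$ is stochastically integrable on $[0,T]$. Then the integrals in \eqref{mild} exist, and the process they define has a modification which is a weak solution of \eqref{SCP}.
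\end{thm}

Recall that $A^*$ generates the adjoint semigroup $(e^{tA^*})$, which is strongly continuous \cite[Section 1.10]{Pazy}, and that
\begin{equation}\label{semigroup}
\int_0^te^{sA^*}A^*v\ud s=e^{tA^*}v-v\qquad\text{for }v\in\Dom(A^*).
\end{equation}
Hence the continuous function $t\mapsto e^{tA}y_0$ satisfies (W3) with $L=0$. Subtracting it, \emph{we assume $y_0=0$ in all remaining proofs}.

Both halves of the main result compare $Y$ with the cylindrical convolution
\[
X(t)v:=\int_0^tB^*e^{(t-r)A^*}v\ud L(r),\qquad t\in[0,T],\ v\in V,
\]
which exists without any assumption. Its integrand, extended by zero, is an element of $H$ depending continuously on $(t,v)$, by dominated convergence. So each $X(t)$ is a cylindrical random variable, and each process $X(\cdot)v$ is adapted and stochastically continuous.

\begin{lemma}\label{le.convolution}
\begin{enumerate}[{\rm(a)}]
\item If $s\mapsto e^{sA}B$ is stochastically integrable on $[0,T]$, then every $X(t)$ is induced. Conversely, if $X(T)$ is induced, then $s\mapsto e^{sA}B$ is stochastically integrable on $[0,T]$. Whenever $X(t)$ is induced, the integral in \eqref{mild} exists and induces it.
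\item For $g\in L^2([0,T];V)$, the process $s\mapsto X(s)g(s)$ has a measurable modification. Its paths are a.s.\ square-integrable, and for each $t\in[0,T]$,
\begin{equation}\label{swap}
\int_0^tX(s)g(s)\ud s=\int_0^t\int_r^tB^*e^{(s-r)A^*}g(s)\ud s\ud L(r)\qquad\text{a.s.}
\end{equation}
\item For $v\in\Dom(A^*)$ and $t\in[0,T]$,
\[
X(t)v=\int_0^tX(s)A^*v\ud s+L(t)(B^*v)\qquad\text{a.s.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{cf} and the substitution $r\mapsto t-r$, the cylindrical random variable $X(t)$ has the same characteristic function as $Z_{[0,t]}$ for $F(s)=e^{sA}B$. So one is induced if and only if the other is. With Lemma \ref{le.oneset}, this gives the first two claims. The third is Lemma \ref{le.oneset} for $F(s)=e^{(t-s)A}B$ on $[0,t]$.

(b) Apply Theorem \ref{th.Fubini}, with Lebesgue measure on $S=[0,t]$, to the square-integrable kernel $(s,r)\mapsto\1_{\{r\le s\}}B^*e^{(s-r)A^*}g(s)$.

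(c) Take $g\equiv A^*v$ in \eqref{swap}. By \eqref{semigroup}, the inner integral on the right equals $B^*e^{(t-r)A^*}v-B^*v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.existence}]
An adapted, stochastically continuous real process on $[0,T]$ has a progressively measurable modification \cite[Proposition 3.6]{DZ}. Let $Y_k$ be such a modification of $X(\cdot)h_k$, and put
\[
Y(t):=\sum_{k=1}^\infty Y_k(t)h_k\quad\text{if }\sum_{k=1}^\infty Y_k(t)^2<\infty,
\qquad Y(t):=0\quad\text{otherwise.}
\]
This process satisfies (W1). By Lemma \ref{le.convolution}(a) and \eqref{induced}, the first case occurs a.s.\ for each $t$. So $Y(t)$ induces $X(t)$, and \eqref{mild} holds.

Consequently, $\scapro{Y(\cdot)}{g(\cdot)}$ is a measurable modification of $X(\cdot)g(\cdot)$ for each $g\in C([0,T];V)$. Parts (b) and (c) of the lemma give the integrability required in (W2) and (W3), and the equation in (W3). If $g_n\to0$ uniformly, then the corresponding integrands on the right of \eqref{swap} tend to $0$ in $H$. Continuity of $I$ completes the proof of (W2).
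\end{proof}

For the converse we need a classical lemma \cite[Lemma 4.1.1]{Pazy}, whose proof we recall.

\begin{lemma}\label{le.moments}
Let $u\colon[0,T]\to\mathbb R$ be continuous. If $|\int_0^Te^{ns}u(s)\ud s|\le m<\infty$ for all large integers $n$, then $u=0$.
\end{lemma}

\begin{proof}
Let $0<\tau<T$. Expanding the outer exponential in its power series gives, for large $n$,
\[
\left|\int_0^T\Big(1-\exp\big(-e^{n(s-\tau)}\big)\Big)u(s)\ud s\right|
\le m\sum_{k=1}^\infty\frac{e^{-kn\tau}}{k!}.
\]
As $n\to\infty$, the right side tends to $0$, and the left side tends to $|\int_\tau^Tu(s)\ud s|$ by dominated convergence. Since $\tau$ is arbitrary, $u=0$.
\end{proof}

\begin{thm}\label{th.converse}
Let $Y$ be a weak solution of \eqref{SCP} or, more generally, any measurable $V$-valued process satisfying {\rm(W3)}. Then $s\mapsto e^{sA}B$ is stochastically integrable on $[0,T]$, and \eqref{mild} holds.
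\end{thm}

\begin{proof}
By Lemma \ref{le.convolution}(a), it suffices to show that the cylindrical random variables $\Delta(t)v:=\scapro{Y(t)}{v}-X(t)v$ vanish. Subtracting Lemma \ref{le.convolution}(c) from (W3) shows that, for $v\in\Dom(A^*)$, the process $\Delta(\cdot)v$ has the continuous modification
\[
d_v(t):=\int_0^t\Delta(s)A^*v\ud s .
\]
Fix $v\in\Dom(A^*)$. For large integers $n$ put $w_n:=(n-A^*)^{-1}v$. Since $A^*w_n=nw_n-v$, the process $nd_{w_n}-d_v$ is a measurable modification of $\Delta(\cdot)A^*w_n$. Hence, almost surely,
\[
d_{w_n}(t)=\int_0^t\big(nd_{w_n}(s)-d_v(s)\big)\ud s\qquad\text{for all }t\in[0,T].
\]
Solving this scalar equation gives
\begin{equation}\label{resolvent}
\Delta(T)w_n=d_{w_n}(T)=-\int_0^Te^{ns}d_v(T-s)\ud s\qquad\text{a.s.}
\end{equation}
The Hille--Yosida estimate yields $\|w_n\|=O(1/n)$, so that $\sum_n\|w_n\|^2<\infty$. By Lemma \ref{le.Gauss} applied to $\Delta(T)$, the left side of \eqref{resolvent} is a.s.\ square-summable in $n$, and in particular bounded. Lemma \ref{le.moments}, applied to each path, shows that $d_v=0$ a.s. Thus $\Delta(t)$ vanishes on the dense set $\Dom(A^*)$, and by continuity on $V$.
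\end{proof}

\section{Properties of the solution}\label{se.properties}

The first property is contained in what we have already proved. For constant $g$ it is \cite[Theorem 5.1]{KR}.

\begin{thm}
If $Y$ is a weak solution of \eqref{SCP} and $g\in L^2([0,T];V)$, then $\int_0^T\scapro{Y(t)}{g(t)}^2\ud t<\infty$ a.s.
\end{thm}

\begin{proof}
By Theorem \ref{th.converse}, each $Y(t)$ induces $X(t)$. Apply Lemma \ref{le.convolution}(b).
\end{proof}

In \cite{KR}, measurability of the solution is deduced from its stochastic continuity \cite[Theorem 5.2]{KR}. We can now argue in the opposite direction, much as one shows that measurable semigroups are continuous.

\begin{thm}
Every weak solution $Y$ of \eqref{SCP} is stochastically continuous in the norm of $V$.
\end{thm}

\begin{proof}
Put $M(t):=\int_0^te^{rA}B\ud L(r)$. For $s\le t$, formula \eqref{cf} gives the following equalities in law:
\begin{gather*}
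Y(s)\overset{d}{=}M(s),\qquad Y(t)-e^{(t-s)A}Y(s)\overset{d}{=}M(t-s),\\
M(t)-M(s)\overset{d}{=}e^{sA}M(t-s).
\end{gather*}
By the second of these,
\[
(T-\epsilon)\,E\big[\|M(\epsilon)\|\wedge1\big]
=E\int_0^{T-\epsilon}\|Y(s+\epsilon)-e^{\epsilon A}Y(s)\|\wedge1\ud s .
\]
The right side tends to $0$ as $\epsilon\downarrow0$, because each path of $Y$ is a Borel function and translation is continuous for convergence in measure. Thus $M(\epsilon)\to0$ in probability, and by the third equality $M$ is stochastically continuous. Finally, $Y(t)-Y(s)$ is the sum of two terms distributed as $M(t-s)$ and $(e^{(t-s)A}-\mathrm{Id})M(s)$. Both tend to $0$ in probability when $s\le t$ approach a common limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
D.~Applebaum and M.~Riedle.
Cylindrical L\'evy processes in Banach spaces.
\emph{Proc. Lond. Math. Soc.}, 101(3):697--726, 2010.

\bibitem{BCJR}
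G.~Bod\'o, S.~Cox, A.~Jakubowski, and M.~Riedle.
Stochastic evolution equations driven by arbitrary cylindrical L\'evy processes.
arXiv:2605.13727, 2026.

\bibitem{BZ}
Z.~Brze\'zniak and J.~Zabczyk.
Regularity of Ornstein-Uhlenbeck processes driven by a L\'evy white noise.
\emph{Potential Anal.}, 32(2):153--188, 2010.

\bibitem{CM}
A.~Chojnowska-Michalik.
On processes of Ornstein-Uhlenbeck type in Hilbert space.
\emph{Stochastics}, 21(3):251--286, 1987.

\bibitem{DH}
R.~C. Dalang and T.~Humeau.
Random field solutions to linear SPDEs driven by symmetric pure jump L\'evy space-time white noises.
arXiv:1809.09999, 2018.

\bibitem{DZ}
G.~Da~Prato and J.~Zabczyk.
\emph{Stochastic equations in infinite dimensions}. Second edition.
Cambridge: Cambridge University Press, 2014.

\bibitem{JR}
A.~Jakubowski and M.~Riedle.
Stochastic integration with respect to cylindrical L\'evy processes.
\emph{Ann. Probab.}, 45:4273--4306, 2017.

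\bibitem{KR}
U.~Kumar and M.~Riedle.
The stochastic Cauchy problem driven by a cylindrical L\'evy process.
arXiv:1803.04365, 2018.

\bibitem{KR2}
U.~Kumar and M.~Riedle.
Invariant measure for the stochastic Cauchy problem driven by a cylindrical L\'evy process.
arXiv:1904.03118, 2019.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach spaces}.
Berlin: Springer, 1991.

\bibitem{Ly}
Yu.~I. Lyubich.
On the theorem of uniqueness of the solution of the abstract Cauchy problem.
\emph{Uspekhi Mat. Nauk}, 16(5):181--182, 1961.

\bibitem{NV}
J.~M. A.~M. van Neerven and M.~Veraar.
On the stochastic Fubini theorem in infinite dimensions.
In \emph{Stochastic partial differential equations and applications VII}, pages 323--336. Boca Raton, FL: Chapman \& Hall/CRC, 2006.

\bibitem{Pazy}
A.~Pazy.
\emph{Semigroups of linear operators and applications to partial differential equations}.
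New York: Springer, 1983.

\bibitem{PZ}
E.~Priola and J.~Zabczyk.
Structural properties of semilinear SPDEs driven by cylindrical stable processes.
\emph{Probab. Theory Related Fields}, 149(1-2):97--137, 2011.

\bibitem{OU}
M.~Riedle.
Ornstein-Uhlenbeck processes driven by cylindrical L\'evy processes.
\emph{Potential Anal.}, 42(4):809--838, 2015.

\bibitem{ST}
G.~Samorodnitsky and M.~S. Taqqu.
\emph{Stable non-Gaussian random processes}.
New York: Chapman \& Hall, 1994.

\bibitem{Sato}
K.~Sato.
\emph{L\'evy processes and infinitely divisible distributions}.
Cambridge: Cambridge University Press, 1999.

\bibitem{VTC}
N.~N. Vakhania, V.~I. Tarieladze, and S.~A. Chobanyan.
\emph{Probability distributions on Banach spaces}.
Dordrecht: Reidel, 1987.

\end{thebibliography}

\end{document}
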